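\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal regularity of shadows]{Optimal regularity of shadows of
arbitrary convex bodies and the dimension of the exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every convex body in $\RR^n$, the shadow boundary in
almost every direction of illumination is a graph of class $C^{0,\alpha}$
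for all $\alpha<2/n$ and of class $W^{1,p}$ for all $p<3$. For
$0<\alpha\le 2/n$, the directions in which $C^{0,\alpha}$ regularity fails
form a set of Hausdorff dimension at most $n-2+(n-1)\alpha/(2-\alpha)$.
Both thresholds are optimal, and a typical convex body attains the
dimension bound. The corresponding results are proved for projections onto
subspaces of any dimension $k\geq 2$. As an application, we study preimages
of hyperplanes under optimal transport maps.
\end{abstract}

\maketitle

\section{Introduction}
Parallel light divides the surface of a convex body into a bright part and
a dark part. The set between them can be rough even when the body is
smooth, and its regularity depends on the direction of the light. The
purpose of this paper is to determine, with no hypothesis on the body, how
regular this set is in most directions and how many directions can be
exceptions.

\subsection{Illumination shadows}
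Ewald, Larman and Rogers \cite{ELR} proved that the directions of segments
on the boundary of a convex body $K\subset\RR^n$ form a set of
$\sigma$-finite $(n-2)$-dimensional measure. In every other direction $u$,
the shadow boundary is the graph of a continuous function over the boundary
of the projection $K|u^\perp$. Steenaerts \cite{St} studied the mean measure
of these graphs for smooth bodies and polytopes. McMullen asked whether
almost all of them have finite measure for an arbitrary body, and this was
confirmed by Larman and Mani; see Jottrand \cite[Chapter 1]{J}. In the sense
of Baire category the opposite behavior prevails, as shown by Zamfirescu
\cite{Zam} and by Gruber and Sorger \cite{GS}.

Indrei and Nurbekyan \cite{IN} obtained a modulus of continuity: if $K$ is
uniformly convex and $C^{1,\alpha}$, then the shadow boundary is a
$C^{0,\alpha}$ graph in every direction. They also showed that without
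uniform convexity no H\"older exponent is valid in all directions, even for
smooth bodies. This leaves two questions about a general convex body. Is
there a H\"older exponent that is valid in almost every direction? If so,
how large is the set of exceptions? For $n\ge3$ we obtain the following
answers. Here ``typical'' means outside a meagre set in the Hausdorff
metric.

\begin{itemize}
\item{[Theorem \ref{main}]} For every convex body and $0<\alpha\le2/n$, the
directions in which the shadow boundary is not a $C^{0,\alpha}$ graph form
a set of Hausdorff dimension at most
\[
n-2+\frac{(n-1)\alpha}{2-\alpha}.
\]
In particular, almost every shadow boundary is $C^{0,\alpha}$ for all
$\alpha<2/n$.
\smallskip
\item{[Theorem \ref{typical}]} For a typical convex body this bound is an
equality for every $\alpha\in(0,2/n]$, and there is no direction at all in
which the shadow boundary is $C^{0,\alpha}$ with $\alpha>2/n$.
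\smallskip
\item{[Theorem \ref{sobolev} and \S\ref{sobsharp}]} For every convex body,
almost every shadow boundary is a $W^{1,p}$ graph for all $p<3$. In each
dimension there is a body for which almost no shadow boundary is $W^{1,p}$
with $p>3$.
\end{itemize}

As $\alpha\to0$ the dimension bound tends to $n-2$, the value in
\cite{ELR}. In $\RR^3$ it equals $(2+\alpha)/(2-\alpha)$, and the critical
exponent is $2/3$.

\subsection{Projection shadows}\label{defs}
Illumination in the direction $u$ corresponds to projection onto $u^\perp$,
and we work throughout with projections of any dimension
$2\le k\le n-1$. Let $G(n,k)$ be the Grassmannian, with its invariant
probability measure and the metric $\|P_E-P_{E'}\|$, where $P_E$ is the
orthogonal projection onto $E$. Its dimension is $N:=k(n-k)$. The
\emph{shadow boundary} of $K$ over $E\in G(n,k)$ is
\[
\Sh_E(K):=\{x\in\partial K:\text{ some outer unit normal of $K$ at $x$ lies
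in }E\}.
\]
Equivalently, it is the set of points of $K$ that project to the relative
boundary of $K|E:=P_E(K)$. We call $E$ \emph{$\alpha$-regular} if for some
constant $C$,
\[
|x-x'|\le C\,|P_E(x-x')|^\alpha\qquad\text{for all }x,x'\in\Sh_E(K).
\]
This says that $\Sh_E(K)$ is a $C^{0,\alpha}$ graph over $\partial(K|E)$.
Let $\Ex_\alpha(K)\subset G(n,k)$ be the set of subspaces that are not
$\alpha$-regular. It is classical that $\Sh_E(K)$ is a continuous graph for
almost every $E$ \cite{ELR,Zal}. The results above are the case $k=n-1$ of
the following ones.

\begin{itemize}
\item{[Theorems \ref{main} and \ref{typical}]} For $0<\alpha\le2/(k+1)$,
\[
\dim_H\Ex_\alpha(K)\le N-1+\frac{k\alpha}{2-\alpha},
\]
with equality for a typical $K$. For a typical $K$ and $\alpha>2/(k+1)$, no
subspace is $\alpha$-regular.
\smallskip
\item{[Theorem \ref{sobolev} and \S\ref{sobsharp}]} The Sobolev threshold is
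$p=3$ for all $n$ and $k$.
\end{itemize}

Here is the idea behind the upper bound when $k=n-1$. Suppose that two
points of the shadow boundary are at distance $\ell$, while their
projections are at distance $\delta\ll\ell$. We find a Macbeath region that
contains a segment of length comparable to $\ell$ parallel to the light,
and whose core lies close to the boundary of $K$. A covering argument,
taken from \cite{ELR} and \cite{BL}, then bounds the measure of such
directions by $\ell^{-n}$ times the volume that these cores can occupy.
Closeness to one supporting hyperplane would bound this volume by
$C\delta$, which gives only the exponent $1/n$. The new point is that the
core is either very close to one supporting hyperplane or close to two of
them, relative to the angle between them. This confines it to a set of
volume $O(\delta^2)$. The estimate survives, up to a logarithm,
perturbations of size $\delta^2/\ell$, and this yields the dimension bound.

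For the lower bound we attach many small cones to a ball. The exceptional
subspaces are then those that are very close to grazing infinitely many
cones. As in the Jarn\'{\i}k--Besicovitch theorem, their dimension is
governed by a rate of approximation, and we compute it with the mass
transference principle of Beresnevich and Velani \cite{BV}.

We do not decide whether the almost everywhere statements hold at the
endpoints $\alpha=2/(k+1)$ and $p=3$. The results also have no bearing on
the Levi--Hadwiger covering conjecture recalled in \cite{IN}.

\subsection{Shadows and optimal transport}
For the quadratic cost, an optimal transport map is the gradient of a
convex function $\varphi$ on $\RR^m$. If the target consists of two pieces
that are strictly separated by a hyperplane, then the interface between
their preimages is a Lipschitz graph \cite{CM,KM}, and it is smoother under
further hypotheses on the data \cite{CL}. The Lipschitz constant degenerates
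as the gap between the pieces closes. Such an interface is a shadow
boundary of the epigraph of $\varphi$. In \S\ref{OT} we use this to treat
the case where there is no gap: for arbitrary data, the interface produced
by cutting the target with almost any hyperplane is a $C^{0,\alpha}$ graph
for all $\alpha<2/(m+1)$.

\section{H\"older regularity of shadows}\label{holder}
We write $B_r$ for the closed ball of radius $r$ about the origin, and we
translate $K$ so that $B_r\subset K\subset B_R$. Every projection of $K$
satisfies the same inclusions in its own subspace. The letters $C$ and $c$
denote positive constants that depend only on $n,r,R$.

\subsection{Macbeath regions near two supporting hyperplanes}
In this subsection $K$ is a body in $\RR^m$ with $m\le n$. Let $g$ be its
gauge, so that $K=\{g\le1\}$. We regard the polar body $K^\circ$ as the set
of linear functionals $f\le g$; each of them satisfies $|f|\le 1/r$. Let
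$g_\delta(y)$ be the average of $g$ over $y+B_\delta$, and set
\[
T_\delta:=\{y\in K: g_\delta(y)\ge1\}.
\]

\begin{lemma}\label{thin}
\textup{(a)} If $0<\delta\le r/2$, then $|T_\delta|\le C\delta^2$.

\textup{(b)} If $y\in K$ and $f_1,f_2\in K^\circ$ satisfy
$1-f_i(y)\le A\delta|f_1-f_2|$ for $i=1,2$, then $y\in T_{CA\delta}$.
\end{lemma}

\begin{proof}
(a) Put $e:=g_\delta-g$, so that $0\le e\le\delta/r\le1/2$. For fixed $y$,
the function $s\mapsto g_s(y)-g(y)$ is convex and vanishes at $0$. By
homogeneity,
\[
e(ty)=t\,\bigl(g_{\delta/t}(y)-g(y)\bigr),
\]
and hence $e(ty)$ is nonincreasing in $t>0$. If $\xi\in\partial K$ and
$t\xi\in T_\delta$, then $t\ge1/2$ and
\[
1-t\le e(t\xi)\le 4\int_{1/4}^{1/2}e(s\xi)\,ds .
\]
Integration in polar coordinates gives $|T_\delta|\le4^m\int_Ke$. Take a
smooth function $\chi\ge0$ that equals $1$ on $B_R$ and is supported in
$B_{2R}$. Its ball averages satisfy $|\chi_\delta-\chi|\le C\delta^2$, so
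\[
\int_Ke\le\int\chi\,(g_\delta-g)=\int g\,(\chi_\delta-\chi)\le C\delta^2 .
\]

(b) The average of $\max(f_1,f_2)$ over $B_1$ equals $c_m|f_1-f_2|$ for a
constant $c_m>0$. Since $g\ge\max(f_1,f_2)$, we have
\[
g_s(y)\ge\min_if_i(y)+c_m\,s\,|f_1-f_2|.
\]
The right side is at least $1$ when $s\ge A\delta/c_m$.
\end{proof}

For $z\in K$, the centered Macbeath region is the symmetric convex set
$M(z):=(K-z)\cap(z-K)$. We call $\widehat M(z):=z+\frac13M(z)$ its
\emph{core}. By convexity of $K$,
\begin{equation}\label{conc}
M\bigl((1-t)z+tz'\bigr)\supset(1-t)M(z)+tM(z'),\qquad 0\le t\le 1.
\end{equation}
Let $y=z+v/3$ with $v\in M(z)$. Then $y=\frac23z+\frac13(z+v)$ and
$z=\frac34y+\frac14(z-v)$. Moreover, $|f(v)|\le 1-f(z)$ for $f\in K^\circ$.
Thus for all $y\in\widehat M(z)$ and $f\in K^\circ$,
\begin{equation}\label{core}
\tfrac23M(z)\subset M(y)\subset\tfrac43M(z),\qquad
1-f(y)\le\tfrac43\bigl(1-f(z)\bigr).
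\end{equation}
The first half of the next lemma is the covering argument of
\cite{ELR,BL}.

\begin{lemma}\label{cover}
Let $Z\subset\inte K$, and let $W$ be a measurable set that contains
$\widehat M(z)$ for all $z\in Z$. Put $Y:=\bigcup_{z\in Z}M(z)$. Then
$|Y|\le C|W|$. If each $M(z)$, $z\in Z$, contains a vector of length $a$,
then $|Y\cap B_\ell|\le C(\ell/a)|W|$ for all $\ell>0$. Here $|\cdot|$ is
outer measure.
\end{lemma}

\begin{proof}
Choose a maximal family of points $z_i\in Z$ with pairwise disjoint cores.
It is countable, and $\sum_i|M(z_i)|\le3^m|W|$. The core of any $z\in Z$
meets some $\widehat M(z_i)$, and then \eqref{core} gives
$M(z)\subset M_i:=2M(z_i)$. This proves the first claim.

Suppose that $av\in M_i$ with $|v|=1$. The sets
$(M_i\cap B_\ell)+3j\ell v$, for integers $0\le j\le a/(3\ell)$, are
disjoint and lie in $2M_i$. Hence
$|M_i\cap B_\ell|\le 2^m(3\ell/a)|M_i|$, and summing over $i$ proves the
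second claim.
\end{proof}

The following dichotomy is the main geometric step.

\begin{lemma}\label{key}
Let $0<\delta,\tau\le c$ and let $u$ be a unit vector. Suppose that
$x,x',y\in K$ and $f,f'\in K^\circ$ satisfy
\[
f(u)=f'(u)=0,\qquad f(x),\ f(y),\ f'(x')\ \ge\ 1-\tau,
\]
and that $x-x'=hu+p$ with $|p|\le\delta$. Then there is $z\in\inte K$ with
$hu\in10M(z)$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\widehat M(z)\subset T_{C\delta}$;
\item[(ii)] $\widehat M(z)\subset\{g\ge1-7\tau\}$ and $y-x\in4M(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta:=\delta|f-f'|$ and $t_0:=2(\eta+\tau)$. We have
\[
f(p)=f(x)-f(x')\ge-\tau,\qquad f'(p)=f'(x)-f'(x')\le\tau,
\]
and $|f(p)-f'(p)|\le\eta$. Therefore
\begin{equation}\label{fp}
|f(p)|\le t_0/2,\qquad |f'(p)|\le t_0/2 .
\end{equation}
Let $z_t:=(1-t)(x+x')/2$. By \eqref{fp}, both $f$ and $f'$ are at least
$1-t_0$ at $z_0$. Hence
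\begin{equation}\label{depth}
1-f(z_t)\le2t,\qquad1-f'(z_t)\le2t\qquad\text{for }t_0\le t\le 1.
\end{equation}
By \eqref{conc}, $M(z_t)$ contains $(1-t)(x-x')/2$ and $B_{tr}$. Let $t$ be
the least number in $[t_0,1]$ with $p\in M(z_t)$, and set $z:=z_t$. Then
$t\le\max(t_0,\delta/r)\le1/2$, so $z\in\inte K$ and
\[
hu=(x-x')-p\in5M(z).
\]
There are three cases.

\emph{Case 1: $t>t_0$.} By minimality, one of the points $z\pm p$ lies on
$\partial K$. Thus there is $f''\in K^\circ$ with $1-f''(z)=|f''(p)|$. Since
$z\in(1-t)K$, we have $|f''(p)|\ge t$, and so $|f''(p)|\geq 2|f(p)|$ by
\eqref{fp}. It follows that
\[
\delta|f''-f|\ge|f''(p)|-|f(p)|\ge\tfrac12|f''(p)|\ge\tfrac12t .
\]
In view of \eqref{depth}, both $1-f''(z)$ and $1-f(z)$ are at most
$4\delta|f''-f|$. Now (i) follows from \eqref{core} and Lemma
\ref{thin}(b).

\emph{Case 2: $t=t_0$ and $\eta\ge\tau$.} By \eqref{depth}, both $1-f(z)$
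and $1-f'(z)$ are at most $8\delta|f-f'|$. Again (i) follows.

\emph{Case 3: $t=t_0$ and $\eta<\tau$.} Now $1-f(z)\le8\tau$. The interior
point $\bar z:=\frac12z+\frac14(x+y)$ satisfies $1-f(\bar z)\le5\tau$. By
\eqref{conc}, $M(\bar z)$ contains $hu/10$ and $(y-x)/4$. By \eqref{core},
$g\ge f\ge1-7\tau$ on $\widehat M(\bar z)$. So (ii) holds with $\bar z$ in
place of $z$.
\end{proof}

\subsection{The exceptional set}
We return to $K\subset\RR^n$. Let $\mathcal B(\ell,\delta)$ be the set of
$E\in G(n,k)$ for which there are $x,x'\in\Sh_E(K)$ with
\begin{equation}\label{pair}
|x-x'|\ge\ell,\qquad|P_E(x-x')|\le\delta .
\end{equation}

\begin{proposition}\label{nbhd}
Let $0<\ell\le c$, $0<\delta\le c\ell$ and $\varepsilon:=\delta^2/\ell$.
Then the open $\varepsilon$-neighborhood of $\mathcal B(\ell,\delta)$ has
measure at most $C\delta^2\ell^{-k-1}\log(1/\ell)$.
\end{proposition}

\begin{proof}
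Let $\tilde E$ be within distance $\varepsilon$ of some
$E\in\mathcal B(\ell,\delta)$. Take $x,x'$ as in \eqref{pair}, with outer
unit normals $\nu,\nu'\in E$. Since $\varepsilon\le\delta\le c\ell$,
\begin{equation}\label{pert}
|P_{\tilde E}(x-x')|\le C\delta,\qquad
|P_{\tilde E^\perp}(x-x')|\ge\ell/2 .
\end{equation}

\emph{Step 1: supporting functionals in $\tilde E$.} Put
$\tilde\nu:=P_{\tilde E}\nu$, so that $|\tilde\nu-\nu|\le\varepsilon$. Let
$y$ maximize $\langle\tilde\nu,\cdot\rangle$ on $K$, and set
$f:=\tilde\nu/\langle\tilde\nu,y\rangle$. Then $f\in K^\circ\cap\tilde E$
and $f(y)=1$. Since $\langle\nu,y-x\rangle\le0$ and
$\langle\tilde\nu,y\rangle\ge r/2$,
\[
1-f(x)\le\frac{\langle\tilde\nu-\nu,y-x\rangle}{\langle\tilde\nu,y\rangle}
\le\frac{2\varepsilon}{r}\,|y-x| .
\]
Define $y'$ and $f'$ from $\nu'$ in the same way. By symmetry we may assume
that $|y-x|\ge|y'-x'|$. Let $D$ be the least of the numbers
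$\ell,2\ell,4\ell,\dots$ that is at least $|y-x|$. There are at most
$C\log(1/\ell)$ possible values of $D$, and
\[
f(x),\ f(y),\ f'(x')\ \ge\ 1-\tau,\qquad\text{where }
\tau:=2\varepsilon D/r .
\]

\emph{Step 2: projection to dimension $k+1$.} For at least half of the unit
vectors $u\in\tilde E^\perp$, the inequality
$|\langle v,u\rangle|\ge c|P_{\tilde E^\perp}v|$ holds for both $v=x-x'$
and $v=y-x$. Fix such a $u$ and put $F:=\tilde E\oplus\RR u$. Then
\[
|\langle x-x',u\rangle|\ge c\ell,\qquad |P_F(y-x)|\ge c|y-x| .
\]
In the rest of the proof, $g$, $M$ and $T$ refer to the body $K|F$. By
\eqref{pert}, Lemma \ref{key} applies in $K|F$ to the projections of
$x,x',y$, with $C\delta$ in place of $\delta$. It gives a point $z$ with
$c\ell u\in M(z)$ that belongs to one of the sets
\begin{align*}
Z_*&:=\{z:\widehat M(z)\subset T_{C\delta}\},\\
Z_D&:=\{z:\widehat M(z)\subset\{g\ge1-C\varepsilon D\},\
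M(z)\text{ contains a vector of length }cD\},
\end{align*}
where $z$ ranges over the relative interior of $K|F$. In alternative (ii),
the vector of length $cD$ is a multiple of $P_F(y-x)$ if $D>\ell$, and a
multiple of $u$ if $D=\ell$.

\emph{Step 3: counting.} For $F\in G(n,k+1)$, let $U_F$ be the set of unit
vectors $u\in F$ such that $c\ell u\in M(z)$ for some
$z\in Z_*\cup\bigcup_DZ_D$. The part of $K|F$ where
$g\ge1-C\varepsilon D$ has volume at most $C\varepsilon D$. By Lemmas
\ref{thin}(a) and \ref{cover}, the cone
$\{su:u\in U_F,\ 0\le s\le c\ell\}$ therefore has volume at most
\[
C\delta^2+C\sum_D\frac{\ell}{D}\,\varepsilon D\le C\delta^2\log(1/\ell).
\]
Hence $U_F$ has spherical measure at most
$C\delta^2\ell^{-k-1}\log(1/\ell)$.

The set $\{(F,u):u\in U_F\}$ is a projection of a Borel set, so it is
measurable. A uniformly distributed pair $(\tilde E,u)$ with
$u\in\tilde E^\perp$ corresponds to a uniformly distributed pair $(F,u)$
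with $u\in F$. By Step 2, for each $\tilde E$ in the neighborhood, at least
half of the vectors $u$ satisfy $u\in U_F$. Fubini's theorem completes the
proof.
\end{proof}

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be a convex body, $2\le k\le n-1$ and
$0<\alpha\le2/(k+1)$. Then
\begin{equation}\label{dim}
\dim_H\Ex_\alpha(K)\le k(n-k)-1+\frac{k\alpha}{2-\alpha}.
\end{equation}
In particular, almost every $E\in G(n,k)$ is $\alpha$-regular for all
$\alpha<2/(k+1)$.
\end{theorem}

\begin{proof}
Set $\ell_j:=2^{-j}$, $\delta_j:=\ell_j^{1/\alpha}$,
$\varepsilon_j:=\ell_j^{2/\alpha-1}$ and
$\mathcal B_j:=\mathcal B(\ell_j,\delta_j)$. A subspace that belongs to only
finitely many $\mathcal B_j$ is $\alpha$-regular. Thus
$\Ex_\alpha(K)\subset\limsup_j\mathcal B_j$.

For large $j$, take a maximal $2\varepsilon_j$-separated subset of
$\mathcal B_j$. The open $\varepsilon_j$-balls about its points are
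disjoint, so by Proposition \ref{nbhd} it has at most
\[
Cj\,\delta_j^2\,\ell_j^{-k-1}\varepsilon_j^{-N}
=Cj\,\ell_j^{-k}\varepsilon_j^{1-N}
\]
points. The balls of radius $2\varepsilon_j$ about these points cover
$\mathcal B_j$. The series $\sum_jj\,\ell_j^{-k}\varepsilon_j^{s+1-N}$
converges when $(s+1-N)(2/\alpha-1)>k$, and for such $s$ we obtain
$\mathcal H^s(\Ex_\alpha(K))=0$. This proves \eqref{dim}.

The right side of \eqref{dim} is less than $N$ when $\alpha<2/(k+1)$. Since
$\Ex_\alpha(K)$ increases with $\alpha$, the last assertion follows.
\end{proof}

\subsection{Theorem \ref{main} is sharp}
Let $F(K,\nu)$ denote the set of points of $K$ that maximize
$\langle\nu,\cdot\rangle$. For $\alpha\in(0,1)$ and an integer $j\ge1$, let
$\mathcal G_{\alpha,j}(K)$ be the set of $E\in G(n,k)$ that contain unit
vectors $\nu,\nu'$ with
\[
|x-x'|>j\,|P_E(x-x')|^\alpha\qquad\text{for all }x\in F(K,\nu),\
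x'\in F(K,\nu').
\]
These sets decrease with $j$, and
$\bigcap_j\mathcal G_{\alpha,j}(K)\subset\Ex_\alpha(K)$. Moreover,
\begin{equation}\label{open}
\{(K,E):E\in\mathcal G_{\alpha,j}(K)\}\quad\text{is open.}
\end{equation}
Indeed, if $(K_i,E_i)\to(K,E)$, we may choose unit vectors $\nu_i\in E_i$
that tend to $\nu$. Every limit point of $F(K_i,\nu_i)$ then lies in
$F(K,\nu)$, and likewise for $\nu'$, so the strict inequality persists for
large $i$.

Let $\rho>0$ be small, and let $\Xi\subset\Sph$ be $3\rho$-separated in the
geodesic distance. We attach a cone to the unit ball over each point of
$\Xi$ by setting
\[
C_\Xi:=\operatorname{conv}\bigl(B_1\cup\{\xi/\cos\rho:\xi\in\Xi\}\bigr)
\subset B_2 .
\]
The apex $\xi/\cos\rho$ projects outside the unit ball of $E$ exactly when
the quantity
\[
\Delta_\xi(E):=\sin\rho-\dist(\xi,E)
\]
is positive. When it is only barely positive, the shadow boundary is steep.

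\begin{lemma}\label{spike}
Let $t>0$ and $\tau>2/\alpha-1$, and let $\rho$ be small in terms of
$t,\tau,\alpha,j$. If $0<\Delta_\xi(E)\le\rho^\tau$ for some $\xi\in\Xi$,
then $E\in\mathcal G_{\alpha,j}(Q+tC_\Xi)$ for every strictly convex body
$Q$.
\end{lemma}

\begin{proof}
Put $a:=\xi/\cos\rho$. If the distance from $\nu\in\Sph$ to $\xi$ is less
than $\rho$, then $F(C_\Xi,\nu)=\{a\}$. If it lies strictly between $\rho$
and $2\rho$, then $F(C_\Xi,\nu)=\{\nu\}$.

The point of $E\cap\Sph$ nearest to $\xi$ is at distance less than $\rho$
from $\xi$. Move away from that point along a great circle in $E$, which is
possible because $k\ge2$. The distance to $\xi$ increases strictly, and it
equals $\rho$ at some point $\nu_0$. Take $\nu$ and $\nu'$ on this circle
just before and just after $\nu_0$. Then $F(Q+tC_\Xi,\nu)$ and
$F(Q+tC_\Xi,\nu')$ are single points $x$ and $x'$. The support point of $Q$
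depends continuously on the normal, so $x-x'\to t(a-\nu_0)$ as
$\nu,\nu'\to\nu_0$.

Since $\langle a,\nu_0\rangle=1$ and $\nu_0\in E$, we have
$|a-\nu_0|=\tan\rho\ge\rho$ and
\[
|P_E(a-\nu_0)|^2=|P_Ea|^2-1
=\frac{\sin^2\rho-\dist(\xi,E)^2}{\cos^2\rho}\le4\rho^{1+\tau}.
\]
Finally, $\alpha(1+\tau)/2>1$, and so
$t\rho>j\bigl(2t\rho^{(1+\tau)/2}\bigr)^\alpha$ for small $\rho$.
\end{proof}

Given $E$ and unit vectors $e\in E$ and $u\in E^\perp$, put
\[
e(s):=e\cos s+u\sin s,\qquad E(s):=(E\cap e^\perp)\oplus\RR e(s).
\]
We call the closed curve $s\mapsto E(s)$ a \emph{pencil}, and
$\{E(s):0\le s\le\lambda\}$ an \emph{arc of length $\lambda$}.

\begin{lemma}\label{random}
Let $1<\sigma<k$ and $\tau>\sigma$. For all small $\rho$ there is a
$3\rho$-separated set $\Xi\subset\Sph$ with the following properties.
\begin{itemize}
\item[(a)] For every $E$ there is $\xi\in\Xi$ with
$0<\Delta_\xi(E)\le\rho^\sigma$.
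\item[(b)] Every arc of length $\rho^\sigma$ contains an arc of length
$\rho^\tau/2$ on which $0<\Delta_\xi\le\rho^\tau$ for some $\xi\in\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\Xi$ by a standard random thinning. Partition $\Sph$ into the
Voronoi cells of a maximal $\rho/2$-separated set. Each cell has measure at
most $C\rho^{n-1}$. It has at most $d=d(n)$ neighbors, by which we mean
other cells within distance $3\rho$. Independently in each cell, pick a
uniform random point and toss a fair coin. Keep the point if its coin shows
heads and the coins of all neighboring cells show tails. The set $\Xi$ of
kept points is $3\rho$-separated.

Color the cells with $d^2+1$ colors so that two cells of the same color are
not neighbors and have no common neighbor. The outcomes in cells of one
color are independent. For any measurable $A\subset\Sph$, the cells of some
color carry a fraction at least $1/(d^2+1)$ of its measure $|A|$. Hence
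\begin{equation}\label{miss}
\mathbb P(\Xi\cap A=\emptyset)\le\exp\bigl(-c|A|\rho^{1-n}\bigr).
\end{equation}

Put $\lambda:=\rho^\sigma$. For a triple $(E,e,u)$ as above, let $A$ be the
set of $\xi\in\Sph$ such that
\[
\frac\lambda{100}\le\Delta_\xi(E)\le\frac\lambda{50},\qquad
\langle\xi,e\rangle\ge\frac34,\qquad\langle\xi,u\rangle\le-\frac\rho2 .
\]
Write $\xi=\sqrt{1-s^2}\,\omega+s\zeta$ with unit vectors $\omega\in E$ and
$\zeta\in E^\perp$. In these coordinates the surface measure has density
$s^{n-k-1}(1-s^2)^{(k-2)/2}$, and so $|A|\ge c\rho^{n-k-1}\lambda$. The
probability in \eqref{miss} is thus at most $\exp(-c\rho^{\sigma-k})$.

The space of triples has a $\lambda/200$-net whose size is polynomial in
$1/\rho$. For small $\rho$, some outcome $\Xi$ therefore meets all the sets
$A$ that come from this net. It follows that for \emph{every} triple there
is $\xi\in\Xi$ with
\[
\frac\lambda{200}\le\Delta_\xi(E)\le\frac\lambda{40},\qquad
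\langle\xi,e\rangle\ge\frac23,\qquad\langle\xi,u\rangle\le-\frac\rho3 .
\]
This proves (a).

For $0\le s\le\lambda$ we have $\langle\xi,e(s)\rangle\ge1/2$,
$\langle\xi,e'(s)\rangle\le-\rho/4$ and $0<\dist(\xi,E(s))\le2\rho$. Hence
\[
\frac{d}{ds}\dist(\xi,E(s))
=-\frac{\langle\xi,e(s)\rangle\langle\xi,e'(s)\rangle}{\dist(\xi,E(s))}
\ge\frac1{16}.
\]
So the $1$-Lipschitz function $\Delta_\xi(E(s))$ decreases on
$[0,\lambda]$ from a value at least $\lambda/200\ge\rho^\tau$ to a negative
value. It lies in $[\rho^\tau/2,\rho^\tau]$ on an interval of length at
least $\rho^\tau/2$, which proves (b).
\end{proof}

We use three known results.
\begin{itemize}
\item The convex bodies form a Baire space, and a typical one is strictly
convex \cite{Kl}.
\item The mass transference principle \cite{BV} on a circle: let $0<s<1$
and $r_i\to0$. If almost every point lies in infinitely many of the
intervals $(x_i-r_i^s,x_i+r_i^s)$, then the points that lie in infinitely
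many of the intervals $[x_i-r_i,x_i+r_i]$ form a set of dimension at least
$s$.
\item Slicing \cite[Theorem 7.7]{Ma}: if a subset of $\RR^N$ meets every
line parallel to a fixed axis in a set of dimension at least $s>0$, then it
has dimension at least $N-1+s$.
\end{itemize}

\begin{theorem}\label{typical}
Let $2\le k\le n-1$. For a typical convex body $K\subset\RR^n$, equality
holds in \eqref{dim} for all $0<\alpha\le2/(k+1)$, and
$\Ex_\alpha(K)=G(n,k)$ for all $\alpha>2/(k+1)$.
\end{theorem}

\begin{proof}
Since $\Ex_\alpha(K)$ increases with $\alpha$, it suffices to consider
rational $\alpha\in(0,1)$.

Let $\alpha>2/(k+1)$ and choose $\sigma$ with $2/\alpha-1<\sigma<k$. By
\eqref{open} and compactness, the set of $K$ with
$\mathcal G_{\alpha,j}(K)=G(n,k)$ is open. By Lemma \ref{random}(a), and by
Lemma \ref{spike} with $\sigma$ in place of $\tau$, it contains a body
$Q+tC_\Xi$ for every strictly convex $Q$ and every $t>0$. Letting $t\to0$,
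we see that it is dense. Intersecting over $j$ proves the second assertion.

Now let $\alpha\le2/(k+1)$, and take rational numbers $\sigma,\tau$ with
\[
1<\sigma<k\le2/\alpha-1<\tau .
\]
Let $\mathcal O_j$ be the set of $K$ with the following property: for some
$\rho<1/j$, every arc of length $\rho^\sigma$ contains an arc of length
$\rho^\tau/2$ that lies in $\mathcal G_{\alpha,j}(K)$. Arcs are compact,
and so is the family of arcs of a given length. Hence $\mathcal O_j$ is open
by \eqref{open}. It is dense by Lemmas \ref{spike} and \ref{random}(b). A
typical $K$ thus lies in all these sets, for all rational
$\alpha,\sigma,\tau$ as above.

Fix such a $K$, with associated numbers $\rho_j$, and fix a pencil and
$0<s<\sigma/\tau$. For each $j$, cover the pencil by finitely many arcs of
length $\rho_j^\sigma$. In each of them choose an arc of radius
$r_j:=\rho_j^\tau/4$ that lies in $\mathcal G_{\alpha,j}(K)$. For large $j$
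we have $r_j^s>\rho_j^\sigma$, so the concentric arcs of radius $r_j^s$
cover the pencil. A point that lies in infinitely many of the chosen arcs
belongs to every $\mathcal G_{\alpha,j}(K)$. By the mass transference
principle, $\Ex_\alpha(K)$ meets the pencil in a set of dimension at least
$s$. Letting $s\to\sigma/\tau$, $\sigma\to k$ and $\tau\to2/\alpha-1$, we
find that it meets every pencil in a set of dimension at least
$k\alpha/(2-\alpha)$.

Consider the chart of $G(n,k)$ given by graphs of $(n-k)\times k$ matrices.
A line on which only one matrix entry varies is a pencil with one point
removed. Slicing now gives
$\dim_H\Ex_\alpha(K)\ge N-1+k\alpha/(2-\alpha)$.
\end{proof}

\begin{remark}
The map $K\mapsto K+B_1$ is continuous, and $Q+B_1$ is strictly convex
whenever $Q$ is. The same proof therefore shows that for a typical $K$, the
conclusions of Theorem \ref{typical} hold for $K+B_1$ as well. Thus Theorem
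\ref{main} cannot be improved for strictly convex bodies of class $C^{1,1}$.
\end{remark}

\section{Sobolev regularity of shadows}
Again let $B_r\subset K\subset B_R$. Suppose that $P_E$ is injective on
$\Sh_E(K)$, which holds for almost every $E$ by Theorem \ref{main}. For
$\omega\in E\cap\Sph$, let $\Gamma_E(\omega)$ be the point of $\Sh_E(K)$
whose projection lies on the ray through $\omega$. The map
$P_E\circ\Gamma_E$ is the radial parametrization of $\partial(K|E)$, and it
is bi-Lipschitz with a constant that depends only on $r$ and $R$. Hence
$\Sh_E(K)$ is a $W^{1,p}$ graph exactly when $\Gamma_E\in W^{1,p}$.

We begin with polytopes. Averaging one face at a time is also how the mean
measure of their shadow boundaries is computed; cf.\ \cite{St}. Let
$P\subset\RR^m$ be a polytope with interior points, $m\ge3$, and let $u$ be
a unit vector that is not parallel to a facet. Then $\Sh_{u^\perp}(P)$ is
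the graph, in the direction $u$, of a continuous piecewise affine function
$\gamma$ on $\partial(P|u^\perp)$. Set
\[
I_p(P,u):=\int_{\partial(P|u^\perp)}|\nabla\gamma|^p\,d\mathcal H^{m-2}.
\]

\begin{lemma}\label{poly}
For $1\le p<3$, the average of $I_p(P,u)$ over the unit sphere equals
$c_{m,p}V_{m-2}(P)$. Here $V_{m-2}$ is the intrinsic volume, and
\[
c_{m,p}=2(m-2)\int_0^{\pi/2}\sin^{2-p}\theta\,\cos^{p+m-3}\theta\,d\theta
<\infty .
\]
\end{lemma}

\begin{proof}
The shadow boundary is the union of those $(m-2)$-faces $L$ whose normal
cone contains a nonzero vector orthogonal to $u$. Let $\beta_L$ be the angle
of this two-dimensional cone, and let $\theta\in[0,\pi/2]$ be the angle
between $u$ and $L$. The projection of $L$ has measure
$\mathcal H^{m-2}(L)\sin\theta$, and $|\nabla\gamma|=\cot\theta$ on it.

For uniformly distributed $u$, the angle $\theta$ has density
$(m-2)\sin\theta\cos^{m-3}\theta$. It is independent of the direction of
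the component of $u$ normal to $L$. That direction alone decides whether
$L$ belongs to the shadow boundary, which happens with probability
$\beta_L/\pi$. Summing over $L$ and using
$\sum_L\beta_L\mathcal H^{m-2}(L)=2\pi V_{m-2}(P)$ gives the formula.
\end{proof}

\begin{theorem}\label{sobolev}
Let $K\subset\RR^n$ be a convex body and $2\le k\le n-1$. For almost every
$E\in G(n,k)$, the map $\Gamma_E$ belongs to $W^{1,p}(E\cap\Sph;\RR^n)$ for
all $1\le p<3$.
\end{theorem}

\begin{proof}
It suffices to treat a fixed $p\in(1,3)$. Choose polytopes $P_i\to K$ with
$B_{r/2}\subset P_i\subset B_{2R}$. For $E\in G(n,k)$ and a unit vector
$u\in E^\perp$, put $F:=E\oplus\RR u$ and $J_i(E,u):=I_p(P_i|F,u)$. This is
defined for almost every pair. Integrate first over $u\in F$ with $F$
fixed. By Lemma \ref{poly} and the monotonicity of intrinsic volumes, the
averages of the $J_i$ are bounded uniformly in $i$. By Fatou's lemma,
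\begin{equation}\label{liminf}
\liminf_iJ_i(E,u)<\infty\qquad\text{for almost every }(E,u).
\end{equation}

Fix a pair that satisfies \eqref{liminf} and for which $\Gamma_E$ is
defined. For $\omega\in E\cap\Sph$, let $x_i(\omega)\in P_i$ project to the
point of $\partial(P_i|E)$ on the ray through $\omega$. The function
$\langle x_i,u\rangle$ is the height function of the shadow boundary of
$P_i|F$, composed with the radial parametrization of $\partial(P_i|E)$.
These parametrizations are uniformly bi-Lipschitz, so a subsequence of the
functions $\langle x_i,u\rangle$ is bounded in $W^{1,p}$.

Every limit point of $x_i(\omega)$ lies in $K$ and projects to the point of
$\partial(K|E)$ on the ray through $\omega$. It therefore equals
$\Gamma_E(\omega)$. By bounded convergence and weak compactness,
$\langle\Gamma_E,u\rangle\in W^{1,p}$.

For almost every $E$ this holds for almost every $u$, and hence for a basis
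of $E^\perp$. The remaining component $P_E\circ\Gamma_E$ is Lipschitz.
\end{proof}

\subsection{Theorem \ref{sobolev} is sharp}\label{sobsharp}
Let $p>3$. If $k=2$, the domain of $\Gamma_E$ is a circle, where
$W^{1,p}\subset C^{0,1-1/p}$ and $1-1/p>2/3$. By Theorem \ref{typical}, a
typical body has $\Gamma_E\notin W^{1,p}$ for \emph{every} plane $E$.

For $k>2$, let $K_0\subset\RR^{n-k+2}$ be a strictly convex body with this
property, and set $K:=K_0\times[-1,1]^{k-2}$. For almost every
$E\in G(n,k)$, the map $\Gamma_E$ is defined and
$E_0:=E\cap(\RR^{n-k+2}\times\{0\})$ is a plane. Write $E=E_0\oplus E_1$
orthogonally. The coordinate projection $E\to\RR^{k-2}$ has kernel $E_0$, so
it is onto. Consequently $y\mapsto P_{E_1}(0,y)$ is an isomorphism from
$\RR^{k-2}$ onto $E_1$.

The set $\Sh_E(K)$ contains $\Sh_{E_0}(K_0)\times[-1,1]^{k-2}$, and
$\Sh_{E_0}(K_0)$ is a continuous graph. Hence for each
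$x_0\in\Sh_{E_0}(K_0)$, the boundary $\partial(K|E)$ coincides near
$P_E(x_0,0)$ with the cylinder $\partial(K_0|E_0)\times E_1$. On this piece
of the cylinder, the $\RR^{n-k+2}$-component of the inverse of
$P_E|_{\Sh_E(K)}$ does not depend on the $E_1$ variable, and it is the
inverse of $P_{E_0}|_{\Sh_{E_0}(K_0)}$. If $\Gamma_E$ were in $W^{1,p}$,
then $\Sh_{E_0}(K_0)$ would be a $W^{1,p}$ graph near each of its points,
contrary to the choice of $K_0$. Thus $\Gamma_E\notin W^{1,p}$ for almost
every $E$.

\section{Interfaces associated to an optimal transport map}\label{OT}
Let $m\ge2$ and let $\varphi:\RR^m\to\RR$ be convex. For instance,
$\varphi$ may be a Brenier potential for two compactly supported
probability measures. For an affine hyperplane
$H=\{q:\langle q,e\rangle=b\}$ with $|e|=1$, define
\[
\Sigma_H:=\{y\in\RR^m:\partial\varphi(y)\cap H\neq\emptyset\}.
\]
This set separates the points that are sent to one side of $H$ from those
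that are sent to the other side. The hyperplanes form a manifold of
dimension $m$.

\begin{theorem}\label{interface}
Let $0<\alpha\le2/(m+1)$. For all $H$ outside a set of Hausdorff dimension
at most $m-1+m\alpha/(2-\alpha)$, the following holds. For every $R$ there
is $C_{H,R}$ such that
\[
|y-y'|\le C_{H,R}\,|P_{e^\perp}(y-y')|^\alpha\qquad\text{for all }
y,y'\in\Sigma_H\cap B_R .
\]
In particular, for almost every $H$ the interface $\Sigma_H$ is a graph in
the direction $e$ that is locally $C^{0,\alpha}$ for all $\alpha<2/(m+1)$.
\end{theorem}

\begin{proof}
It suffices to treat a fixed integer $R$. Let $\Lambda$ be the Lipschitz
constant of $\varphi$ on $B_{R+1}$, and set
\[
K:=\Bigl\{(y,t):y\in B_{R+1},\
\varphi(y)\le t\le1+\max_{B_{R+1}}\varphi\Bigr\}\subset\RR^{m+1}.
\]
The map $H\mapsto E_H:=(e,b)^\perp$ is a diffeomorphism onto an open subset
of $G(m+1,m)$. By Theorem \ref{main}, $E_H$ is $\alpha$-regular for all $H$
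outside a set of the stated dimension. Fix such an $H$.

Let $y,y'\in\Sigma_H\cap B_R$, and choose $q\in\partial\varphi(y)\cap H$
and $q'\in\partial\varphi(y')\cap H$. The vector $(q,-1)$ is an outer normal
of $K$ at $x:=(y,\varphi(y))$, and it lies in $E_H$. Hence
$x\in\Sh_{E_H}(K)$, and the same holds for $x':=(y',\varphi(y'))$. Write
$y-y'=he+v$ with $v\perp e$. By convexity,
\[
\langle q',v\rangle\le\varphi(y)-\varphi(y')-bh\le\langle q,v\rangle .
\]
It follows that
\[
|P_{E_H}(x-x')|\le|x-x'-h(e,b)|\le(1+\Lambda)|v| .
\]
Since $E_H$ is $\alpha$-regular, we conclude that
$|y-y'|\le|x-x'|\le C_{H,R}|v|^\alpha$.
\end{proof}

\end{document}
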